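\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Strong Maximum Principle for Parabolic Systems\\ by Dilation of the Convex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Evans's strong maximum principle for parabolic
systems with values in an arbitrary closed convex set. We enclose the solution
in dilated copies of the set and apply the second derivative test at one point
of contact. The proof uses neither the distance to the boundary, nor viscosity
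solutions, nor any maximum or comparison principle for scalar equations.
\end{abstract}

\section*{Introduction}

This note contains an elementary proof of the main theorem of \cite{Evans},
which we begin by stating. Let $\Omega=X\times(0,\infty)$, where $X$ is a
connected open subset of $\R^n$, and let
$\bu\in C^{2,1}(\Omega;\R^k)\cap C(\bar\Omega;\R^k)$ be a solution of
\begin{equation}\label{eqn:system}
\bu_t=D(x,t,\bu)\sum_{i,j}a_{ij}(x,t)\bu_{x_ix_j}
+\sum_iM_i(x,t,\bu)\bu_{x_i}+\phi(x,t,\bu).
\end{equation}
Here $D$ and the $M_i$ are real $k\times k$ matrices, the $a_{ij}=a_{ji}$ are
scalars, and $\phi$ is a vector in $\R^k$.

The hypotheses on the coefficients are those of \cite{Evans}. The functions
$a_{ij}$, $D$ and $M_i$ are locally bounded, and the matrices $\{a_{ij}\}$ and
$D$ are locally uniformly positive definite, on their respective domains
$\Omega$ and $\Omega\times\R^k$. The maps $D(x,t,\cdot)$, $M_i(x,t,\cdot)$ and
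$\phi(x,t,\cdot)$ are Lipschitz, with constants that stay bounded when $(x,t)$
ranges over a compact subset of $\Omega$. No continuity in $(x,t)$ is required.

Let $K\subseteq\R^k$ be any closed convex set that is \emph{compatible} with
the system. This means that whenever $(x,t)\in\Omega$ and $\nu$ is an inward
pointing vector at some $v\in\partial K$ (Definition \ref{defn:inward}),
\begin{equation}\label{eqn:compatible}
\nu\cdot\phi(x,t,v)\geq0,\quad\text{and $\nu$ is a left eigenvector of
$D(x,t,v)$ and of every $M_i(x,t,v)$.}
\end{equation}
Assume that $\bu(\Omega)\subseteq K$. The \textbf{strong maximum principle}
asserts that, for $(x_0,t_0)\in\Omega$,
\begin{equation}\label{eqn:SMP}
\bu(x_0,t_0)\in\partial K\quad\Longrightarrow\quad
\bu\bigl(X\times[0,t_0]\bigr)\subseteq\partial K.
\end{equation}

The scalar prototype of (\ref{eqn:SMP}) is L.~Nirenberg's theorem of 1953
\cite{Nirenberg}. In 1975, H.~Weinberger \cite{Weinberger} obtained
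(\ref{eqn:SMP}) for weakly coupled systems and for sets $K$ satisfying a ``slab
condition.'' Two years later K.~Chueh, C.~Conley and J.~Smoller \cite{CCS}
used (\ref{eqn:compatible}) to prove a weak maximum principle, which keeps
$\bu$ in $K$ when its initial and boundary values lie there. In 1990, X.~Wang
\cite{Wang} treated (\ref{eqn:system}) for $\partial K$ of class $C^2$, by
applying the scalar theorem to $\operatorname{dist}(\bu,\partial K)$.

In his 2009 paper \cite{Evans}, L.~C.~Evans removed all conditions on
$\partial K$. He represents the distance as an infimum of affine functions,
selects a nearest boundary point for each $(x,t)$, and shows that
$\operatorname{dist}(\bu,\partial K)$ is a viscosity supersolution of a scalar
equation built from this selection. He then appeals to F.~Da~Lio's viscosity
version \cite{DaLio} of Nirenberg's argument, which has to be adapted because
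the coefficients need not be continuous. A shorter proof of the scalar
viscosity theorem was given in 2023 by A.~Goffi \cite{Goffi}, who combines the
comparison principle with the inclined cylinders of A.~Il'in, A.~Kalashnikov
and O.~Oleinik \cite{IKO} and E.~Landis \cite{Landis}. Evans's reduction
followed by this scalar argument is the shortest earlier route to
(\ref{eqn:SMP}) that we know.

Our proof makes no reduction to a scalar equation. We place the origin at an
interior point of $K$ that $\bu$ attains, and show directly that
$\bu\in(1-h)K$ along a tube leading to any later point, where $h$ is the
barrier of \cite{IKO,Landis,Goffi}. If this fails, then $\bu$ lies in $(s-h)K$
for a smallest $s>1$, and touches its boundary somewhere. The point of contact
supplies both a point $v\in\partial K$ within $O(h)$ of $\bu$ and a $C^{2,1}$
function with a maximum, and the derivative tests give a contradiction. Only
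one supporting hyperplane is ever used, so the regularity of $\partial K$ plays
no role. The existence of that hyperplane is the only result we need beyond
calculus.

\section{Proof of (\ref{eqn:SMP})}

We write $B_\delta$ for the closed ball of radius $\delta$ about the origin of
$\R^k$.

\begin{defn}\label{defn:inward}
A unit vector $\nu$ is \emph{inward pointing} at $v\in\partial K$ if
$\nu\cdot(z-v)\geq0$ for every $z\in K$.
\end{defn}

The supporting hyperplane theorem says that there is such a vector at every
$v\in\partial K$. It will be convenient to rescale it.

\begin{lem}\label{lem:normal}
Suppose that $B_\delta\subseteq K$ with $\delta>0$, and let $v\in\partial K$.
Some negative multiple $\xi$ of an inward pointing vector at $v$ satisfies
$$
\xi\cdot v=1,\qquad \xi\cdot z\leq1\ \text{ for all }z\in K,\qquad
|\xi|\leq1/\delta.
$$
\end{lem}

\begin{proof}
Let $\nu$ be inward pointing at $v$. The choice $z=-\delta\nu$ in Definition
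\ref{defn:inward} gives $\nu\cdot v\leq-\delta$. Take $\xi=\nu/(\nu\cdot v)$.
\end{proof}

We now show that interior values propagate forward in time.

\begin{thm}\label{thm:main}
Let $x_0,x_1\in X$ and $0<t_1<t_0$. If $\bu(x_1,t_1)$ is an interior point of
$K$, then so is $\bu(x_0,t_0)$.
\end{thm}

\begin{proof}
The hypotheses are unaffected by translations of $\R^k$, so we may assume that
$\bu(x_1,t_1)=0$ and $B_\delta\subseteq K$ for some $\delta>0$. Since $X$ is
open and connected, there is a smooth path $\gamma:[t_1,t_0]\to X$ from $x_1$
to $x_0$. Put
$$
\rho(x,t)=r^2-|x-\gamma(t)|^2,\qquad
T=\{(x,t):t_1\leq t\leq t_0,\ \rho(x,t)\geq0\},
$$
where $r\in(0,\frac12]$ is so small that the compact tube $T$ lies in $\Omega$
and $2\bu(x,t_1)\in K$ for $|x-x_1|\leq r$. For $\lambda>0$ let
$h=e^{-\lambda t}\rho^2$, so that $0\leq h\leq\frac12$ on $T$. We claim that,
if $\lambda$ is large enough,
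\begin{equation}\label{eqn:claim}
\bu(x,t)\in\bigl(1-h(x,t)\bigr)K\quad\text{for all }(x,t)\in T.
\end{equation}
This proves the theorem. Indeed, $\epsilon=h(x_0,t_0)$ is positive, and
(\ref{eqn:claim}) and convexity give
$\bu(x_0,t_0)+B_{\epsilon\delta}\subseteq(1-\epsilon)K+\epsilon K=K$.

Let $R=2\max_T|\bu|$, and fix $\theta>0$ such that the quadratic forms of
$\{a_{ij}\}$ and $D$ are at least $\theta|\cdot|^2$ on $T$ and on
$T\times B_R$, respectively. The letter $C$ will denote constants that do not
depend on $\lambda$.

\medskip\noindent\emph{The point of contact.}
Let $s$ be the least number in $[1,\infty)$ for which $\bu/(s-h)$ maps $T$ into
$K$. It exists because $\bu$ is bounded on $T$, $B_\delta\subseteq K$, and $K$
is closed. Suppose that (\ref{eqn:claim}) fails, that is, $s>1$. The compact
image of $T$ under $\bu/(s-h)$ must meet $\partial K$, since otherwise $s$
could be decreased. So there is a point $P\in T$ with
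$$
v:=\frac{\bu(P)}{s-h(P)}\in\partial K\cap B_R .
$$
With $\xi$ as in Lemma \ref{lem:normal}, we have
$$
F:=\xi\cdot\bu+h\leq s\quad\text{on }T,\qquad F(P)=s.
$$
On the side of the tube, where $\rho=0$, we have $F=\xi\cdot\bu\leq1$. On its
bottom, where $t=t_1$, we have $F\leq\frac12+\frac12$. Since $s>1$, the point
$P$ lies on neither. Hence, at $P$,
\begin{equation}\label{eqn:tests}
F_t\geq0,\qquad \nabla_xF=0,\qquad
\{F_{x_ix_j}\}\text{ is negative semidefinite}.
\end{equation}
Moreover $s-h(P)=\xi\cdot\bu(P)\leq1$, because $\bu(P)\in K$. Therefore
\begin{equation}\label{eqn:close}
|\bu(P)-v|=\bigl(1-s+h(P)\bigr)|v|\leq R\,h(P).
\end{equation}

\medskip\noindent\emph{The contradiction.}
From now on everything is evaluated at $P$, which we omit from the notation. By
(\ref{eqn:compatible}),
$$
\xi\cdot\phi(v)\leq0,\qquad \xi^\top D(v)=\mu\,\xi^\top,\qquad
\xi^\top M_i(v)=\beta_i\,\xi^\top
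$$
for some real numbers $\mu$ and $\beta_i$. Since $(P,v)\in T\times B_R$, they
satisfy $\theta\leq\mu\leq C$ and $|\beta_i|\leq C$. Abbreviate
$$
Lf=f_t-\mu\sum_{i,j}a_{ij}f_{x_ix_j}-\sum_i\beta_if_{x_i}.
$$
Then $LF\geq0$ by (\ref{eqn:tests}). On the other hand, the system
(\ref{eqn:system}) gives
\begin{align*}
L(\xi\cdot\bu)
&=\xi\cdot\Bigl[\bigl(D(\bu)-D(v)\bigr)\sum_{i,j}a_{ij}\bu_{x_ix_j}
+\sum_i\bigl(M_i(\bu)-M_i(v)\bigr)\bu_{x_i}+\phi(\bu)-\phi(v)\Bigr]
+\xi\cdot\phi(v)\\
&\leq C|\bu-v|\leq Ch\leq Ce^{-\lambda t}\rho .
\end{align*}
Here we used the Lipschitz bounds, the bound $|\xi|\leq1/\delta$, the
boundedness on $T$ of the $a_{ij}$ and of the derivatives of $\bu$, and then
(\ref{eqn:close}) and $0\leq\rho\leq1$. Also, since $|L\rho|\leq C$ and
$|\nabla_x\rho|^2=4(r^2-\rho)$,
$$
e^{\lambda t}Lh
=-\lambda\rho^2+2\rho\,L\rho-2\mu\sum_{i,j}a_{ij}\rho_{x_i}\rho_{x_j}
\leq-\lambda\rho^2+C\rho-8\theta^2r^2 .
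$$
Adding the two estimates, we find
$$
0\leq e^{\lambda t}LF\leq-\lambda\rho^2+C\rho-8\theta^2r^2
\leq\frac{C^2}{4\lambda}-8\theta^2r^2 .
$$
This is impossible for large $\lambda$, and (\ref{eqn:claim}) follows.
\end{proof}

To deduce (\ref{eqn:SMP}), suppose that $\bu(x_0,t_0)\in\partial K$. By Theorem
\ref{thm:main}, no value of $\bu$ on $X\times(0,t_0)$ is interior to $K$, so
all of these values lie in $\partial K$. As $\bu$ is continuous and
$\partial K$ is closed, the same holds on $X\times[0,t_0]$. \qed

\begin{rem}
Compactness was needed only for the tube $T$. The proof therefore applies
unchanged with a real Hilbert space in place of $\R^k$, provided the bounds on
the coefficients hold uniformly on bounded sets of $z$. In that setting the
nearest boundary points used in \cite{Evans} need not exist. For example, the
distance from $0$ to the boundary of
$\{z\in\ell^2:|z_m|\leq1+1/m\text{ for all }m\geq1\}$ is $1$ and is not
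attained.
\end{rem}

\section{Acknowledgments}

The theorem proved here is due to Evans \cite{Evans}. The estimate of
$L(\xi\cdot\bu)$, in which the coefficients at $\bu$ are compared with those at
a boundary point, follows his computation, and he in turn builds on
\cite{Weinberger,Wang}. The barrier $e^{-\lambda t}\rho^2$ and the estimate of
$Lh$ belong to the scalar theory \cite{IKO,Landis}; see also
\cite[Section 3]{Goffi}. Dilating a convex set about an interior point is the
classical idea behind Minkowski's functional. The contribution of this note is
to use the barrier as a dilation factor, as in (\ref{eqn:claim}), which makes
the distance function and the scalar viscosity theory unnecessary.

\end{document}
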